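\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\amu}{\widehat\mu}
\newcommand{\hh}{\widehat h}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Splitting and base change of Harder--Narasimhan filtrations]{Splitting and base change of Harder--Narasimhan filtrations over topological adelic curves}
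\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen S\'edillot's theorem on Harder--Narasimhan filtrations over proper topological adelic curves. In general this filtration is not stable under transcendental base change, and its slopes are not approximated by degrees of vectors. We prove that every proper topological adelic curve with perfect field has an extension which removes both defects. The extension changes the filtration of no Hermitian bundle, no further extension changes it, and Minkowski's second theorem holds over it with the optimal constant. If there are no Archimedean places, every bundle becomes an orthogonal sum of line bundles whose degrees are its original slopes. Over an algebraically closed field, we also show that the filtrations commute with all base changes if and only if the curve has the Minkowski property.
\end{abstract}

\maketitle
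\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivations and background}

\subsubsection*{Harder--Narasimhan filtrations}
A proper topological adelic curve $S=(K,\phi:\Omega\to M_K,\nu)$ is a field $K$ with a continuous family of pseudo-absolute values, parametrised by a space with a Borel measure, which satisfies the product formula. S\'edillot introduced these objects in order to extend the Arakelov geometry of Chen and Moriwaki \cite{CM20} to uncountable fields. He proved that every adelic vector bundle on $S$ which is ultrametric at the non-Archimedean places has a unique Harder--Narasimhan flag (\cite{Sed25}, Theorem 2).

Over a number field, much of the use of this flag comes from Minkowski's theorem, which realises the slopes by vectors up to a small error. Over a general curve there may be no such vectors. The flag may also be destroyed when the field is enlarged.

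\begin{example*}
Give $K=\bC$ three copies of the trivial absolute value, indexed by $\Omega=\{0,1,\infty\}$ with the counting measure. Equip $K^2$ with the three norms
\[
\max(|u|,|v|/e),\qquad \max(|u-v|,|v|/e),\qquad \max(|u|/e,|v|).
\]
This bundle has degree $3$ and its lines have degree at most $1$, so it is stable of slope $3/2$. Now pass to $\bC(t)$ with the absolute values $e^{-\operatorname{ord}_z}$. Use the same formulas at $z=0,1,\infty$, and $\max(|u|,|v|)$ at the new places. The vector $(t,1)$ has degree $2$, so the bundle has become unstable.
\end{example*}

\subsubsection*{Earlier work}
The existence of small vectors is a hypothesis, the \emph{Minkowski property}, in several results of \cite{CM20,CM24,Luo20}. It holds over $\overline\bQ$ and $\overline{k(t)}$ by the theorems of Zhang \cite{Zha95} and Roy--Thunder \cite{RT96}, and Gaudron and R\'emond \cite{GR17} found the optimal constant over $\overline\bQ$. For these two fields, arbitrary extensions are controlled by the existential closedness theorems of Szachniewicz \cite{Sza23} and Ben Yaacov--Hrushovski \cite{BH22}.

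The idea of enlarging a globally valued field until small vectors appear is due to Ben Yaacov and Hrushovski; see the introduction of \cite{BDHS24} and the ``full'' fields of Ben Yaacov's lectures \cite{Ben17}. Such an enlargement can change the slopes, as the example shows, and then its small vectors say little about the original bundle. In another direction, Chen and Yuan \cite{CY26} have proved that tensor products preserve semistability over countable fields of characteristic zero. We do not use their theorem.

\subsection*{Goal}
We want an enlargement that produces small vectors and leaves every Harder--Narasimhan flag as it was, with no Minkowski-type hypothesis on the curve. A geometric model is the theorem of Mehta and Ramanathan \cite{MR82}: restriction to a line can destabilise a bundle on $\bP^2$, but restriction to a general curve of large degree does not.

\subsection*{Content of the article}
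An \emph{extension} of $S$ is a proper topological adelic curve $S'=(K',\phi':\Omega'\to M_{K'},\nu')$ with $K\subset K'$, together with a linear isometry $\iota:L^1(\nu)\to L^1(\nu')$ such that
\[
\iota\max(f,g)=\max(\iota f,\iota g),\qquad \iota\log|a|=\log|a|\quad(a\in K^\times).
\]
Every morphism $S'\to S$ in the sense of \cite{Sed25} is an extension. An extension may also have new places that are trivial on $K$, as in the example.

We work with \emph{Hermitian bundles} (Definition \ref{def:bundle}). Their norms are ultrametric at non-Archimedean places and come from inner products at Archimedean ones, and no continuity is required. If $\nu$ is Radon or $K$ is countable, they include all adelic vector bundles of \cite{Sed25} with norms of this kind (Proposition \ref{prop:compare}).

Write $\mu_1\ge\dots\ge\mu_r$ for the slopes of a bundle $E$ of rank $r$, counted with multiplicity. Let $\lambda_i(E)$ be the supremum of the $t$ for which there are $i$ independent vectors of degree at least $t$. Put
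\[
\tau=\nu(\Omega_\infty),\qquad c_r=\frac12\sum_{j=2}^r\frac1j\le\frac12\log r .
\]

\begin{theo}[\S\ref{sub:proofs}]\label{th:main}
Let $S$ be a proper topological adelic curve with perfect field $K$. There is an extension $S^\natural$ of $S$, with field $K^\natural$, such that the following hold for every Hermitian bundle $E$ of rank $r\ge1$ on $S$ with Harder--Narasimhan flag $(E_j)$.
\begin{itemize}
\item[(1)] Over $S^\natural$ and over every extension of $S^\natural$, the Harder--Narasimhan flag of $E$ is the base change of $(E_j)$, with the same slopes.
\item[(2)] The space $E\otimes K^\natural$ has a basis $s_1,\dots,s_r$ adapted to this flag with
\[
\mu_i-\tfrac32\tau\log r\le\adeg(s_i)\le\mu_i\qquad(1\le i\le r).
\]
\item[(3)] We have $\displaystyle\adeg(E)-rc_r\tau\le\sum_{i=1}^r\lambda_i(E_{S^\natural})\le\adeg(E)$.
\end{itemize}
\end{theo}

\begin{coro}[\S\ref{sub:proofs}]\label{cor:split}
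Suppose moreover that $\tau=0$. Then $E_{S^\natural}$ is an orthogonal direct sum of line bundles of degrees $\mu_1,\dots,\mu_r$. The bundle $E$ is semistable of degree zero if and only if, over some extension, it has a basis which is orthonormal almost everywhere.
\end{coro}

The corollary applies to all perfect fields of positive characteristic, and to the proper curves of meromorphic functions constructed in (\cite{Sed25}, \S2.5.4). Our second theorem says when no enlargement is needed for (1) and (3).

\begin{theo}[\S\ref{sub:proofs}]\label{th:criterion}
Let $S$ be a proper topological adelic curve with algebraically closed field. The following are equivalent.
\begin{itemize}
\item[(1)] Every extension of $S$ preserves the Harder--Narasimhan flag of every Hermitian bundle on $S$.
\item[(2)] There is a constant $C$ such that every Hermitian bundle $E$ of rank $r\ge1$ has a non-zero vector of degree at least $\amu(E)-C\log(2r)$.
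\item[(3)] Every Hermitian bundle $E$ of rank $r\ge1$ satisfies $\sum_i\lambda_i(E)\ge\adeg(E)-rc_r\tau$.
\end{itemize}
If $\tau=0$, they are also equivalent to:
\begin{itemize}
\item[(4)] Semistable Hermitian bundles of rank two stay semistable over every extension.
\end{itemize}
\end{theo}

The constant $c_r$ is optimal for every $r$. Theorem \ref{th:main}\,(1) fails for imperfect fields, and it fails for the non-Hermitian Archimedean norms which are also allowed in \cite{Sed25}. These points are checked in \S\ref{sec:sharp}. The error in Theorem \ref{th:main}\,(2) has the right order, but we do not claim that the factor $3/2$ is optimal.

The proof has three steps. We first build \emph{closed} curves, over which no flag can change any more, and prove Minkowski's theorem for them (\S\S\ref{sec:ext}--\ref{sec:mink}). An arbitrary closed extension may alter the slopes, but it yields a lower bound for norms of polynomials in terms of the original slopes. The Hahn--Banach theorem turns this bound into an extension with small bases (\S\ref{sec:bases}). Finally, we apply this to spaces of sections on subvarieties of Grassmannians, where the logarithmic errors disappear in the limit (\S\ref{sec:descent}).

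\section*{Conventions and notation}
\begin{itemize}
\item A \emph{curve} is a proper topological adelic curve, normalised as in (\cite{Sed25}, \S5) so that $|2|_\omega=2$ on $\Omega_\infty$. Extensions preserve integrals, hence also $\tau$.
\item If $K_0\subset K$ is countable, almost every $|\cdot|_\omega$ is an absolute value on $K_0$. This gives a proper adelic curve $S_{K_0}$ in the sense of \cite{CM20}.
\item The degree of a non-zero vector is $\adeg(s)=-\int\log\|s\|\dd\nu$. A \emph{subvariety} is an integral closed subscheme.
\item A basis of a normed space is \emph{$\delta$-diagonal} if the norm is within a factor $e^\delta$ of the Hermitian (or ultrametric) norm for which the basis is orthogonal with the same lengths. For Hermitian and ultrametric norms such bases exist for every $\delta>0$, and can be adapted to any flag (\cite{CM20}, \S1.2).
\item Norms are extended to larger valued fields by Hermitian extension or by $\epsilon$-extension. This preserves $\delta$-diagonal bases and operator norms.
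\end{itemize}

\section{Extensions of topological adelic curves}\label{sec:ext}

Throughout this section, $S=(K,\phi:\Omega\to M_K,\nu)$ is a curve.

\subsection{Base change of Hermitian bundles}

The following lemma moves pointwise statements along an extension. Recall that Borel sets and their projections are universally measurable.

\begin{lemma}\label{lem:transfer}
Let $S'$ be an extension of $S$ and $f=(f_n)$ a sequence in $L^1(\nu)$. Let $Z\subset\bR^\bN$ be a universally measurable cone containing $0$. Then $f\in Z$ almost everywhere if and only if $\iota f\in Z$ almost everywhere. In that case $\iota(u(f))=u(\iota f)$ for every universally measurable, positively homogeneous $u:Z\to\bR$ such that $u(f)$ is integrable.
\end{lemma}

\begin{proof}
Choose $a_n>0$ such that $g=\sum a_n|f_n|$ is integrable. Push forward $g\nu$ by $f/g$, and $(\iota g)\nu'$ by $\iota f/\iota g$. We get two finite measures on the compact space $\prod_n[-1/a_n,1/a_n]$. They agree on the vector lattice generated by the coordinates and the constants, because $\iota$ preserves lattice operations and integrals. By the Stone--Weierstrass theorem they are equal. Since $f=0$ where $g=0$, and likewise for $\iota f$, the first assertion follows. For the second, apply the first to the graph of $u$.
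\end{proof}

\begin{definition}\label{def:bundle}
A \emph{Hermitian bundle} on $S$ is a finite-dimensional $K$-vector space $E$, with a form $E_0$ over a countable subfield $K_0$ and a structure of adelic vector bundle on $E_0$ over $S_{K_0}$ (\cite{CM20}, \S4.1). We require the norms to be ultrametric at non-Archimedean places and to come from inner products at Archimedean places. Enlarging $K_0$ gives the same bundle.
\end{definition}

Any countable amount of linear algebra in $E$ takes place over some $S_{K_0}$. So subquotients, duals, exterior powers and degrees are defined and have their usual properties.

If $S'$ is an extension, we define $E_{S'}$ by $\log\|s\|'=\iota\log\|s\|$ for $s\in E_0\smallsetminus\{0\}$. The norm axioms and domination by a fixed integrable function are Borel conditions on countably many functions, so Lemma \ref{lem:transfer} shows that this is a Hermitian bundle. The scaling allowed in that lemma is harmless at non-Archimedean places, and is fixed by $|2|=2$ at the others. By the same lemma, base change commutes with the operations above and preserves degrees.

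\begin{proposition}\label{prop:compare}
Suppose that $\nu$ is Radon or that $K$ is countable. Every Hermitian and ultrametric adelic vector bundle on $S$ in the sense of \cite{Sed25} agrees almost everywhere with a Hermitian bundle.
\end{proposition}

\begin{proof}
For a basis $\mathbf e$ of $E$ put $\delta_{\mathbf e}=\max_i\log(\|e_i\|\,\|e_i^\vee\|_*)$, on the open set where all these pseudo-norms are finite. This set has negligible complement, and $\delta_{\mathbf e}$ is continuous, non-negative and integrable. Where $\delta_{\mathbf e}$ is small, $\mathbf e$ is a basis of the finiteness module and is nearly diagonal for the residue norm. By lifting nearly diagonal bases, we see that for each $n$ the open sets $\{\delta_{\mathbf e}<1/n\}$ cover $\Omega$.

Fix a basis $\mathbf e^0$. If $\nu$ is Radon, the set $\{\delta_{\mathbf e^0}>0\}$ is a countable union of compact sets up to a null set. Under either hypothesis, there are therefore countably many bases with $\inf_{\mathbf e}\delta_{\mathbf e}=0$ almost everywhere. Let $K_0$ contain their coordinates in $\mathbf e^0$, and let $E_0$ be the $K_0$-span of $\mathbf e^0$. Almost everywhere, the given pseudo-norm is the scalar extension of its restriction to $E_0$, since the two have arbitrarily good diagonal bases in common.
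\end{proof}

Let $P_E$ be the least concave function on $[0,r]$ lying above the points $(\dim W,\adeg W)$, $W\subset E$. It is finite, with a bound independent of base change. Indeed, if the norms of $E$ are within $e^\psi$ of those for which a fixed basis is orthonormal, the product formula gives $\adeg W\le r\int\psi\dd\nu$.

The polygon $P_E$ is already attained over a large enough countable subfield. So the theory of (\cite{CM20}, \S4.3) applies: each vertex of $P_E$ comes from exactly one subspace, and these subspaces form the Harder--Narasimhan flag. As degrees are additive in exact sequences, this is the flag of \cite{Sed25} in the situation of Proposition \ref{prop:compare}. For an extension $S'$ we have $P_{E_{S'}}\ge P_E$. Equality holds if and only if the flag is preserved, if and only if the flag of $E_{S'}$ is defined over $K$.

\subsection{Constructing extensions}

We use the description of globally valued fields by lattices and functionals from \cite{BDHS24}, keeping track of $L^1(\nu)$.

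\begin{lemma}\label{lem:realise}
Let $F$ be a field and $\cL$ a Banach lattice whose norm is additive on the positive cone. Let $l:F^\times\to\cL$ be a homomorphism such that $\|l(f)^+\|=\|l(f)^-\|$ and
\[
l(f+g)\le\max(l(f),l(g))+l(2)^+
\]
whenever $f,g,f+g\neq0$, where $l(2)^+=0$ in characteristic two. Then there is a curve with field $F$ whose $L^1$-space is $\cL$ and in which $\log|f|=l(f)$.
\end{lemma}

\begin{proof}
Put $u=l(2)^+/\log2$. Choose a maximal disjoint family of positive elements of $\cL$, containing $u$ if $u\ne0$. By Kakutani's theorem \cite{Kak41}, the band generated by each of them is the $L^1$-space of a finite measure, with that element as the constant $1$. Realise the measure on the Stone space of its measure algebra, and let $\Omega'$ be the topological sum of these spaces.

Each element of $\cL$ has a unique continuous representative $\Omega'\to[-\infty,\infty]$, and inequalities in $\cL$ hold at every point. Put $|f|=e^{l(f)}$. At each point this is multiplicative where the product is defined, and $|f+g|\le2^u\max(|f|,|g|)$ with $u\in\{0,1\}$. The triangle inequality follows by Artin's argument (\cite{BDHS24}, Remark 2.3). The condition on $l(f)^\pm$ is the product formula.
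\end{proof}

In particular a chain of extensions has a \emph{union}: take the union of the fields and the completed union of the $L^1$-spaces.

Let $F/K$ be a field extension. Add to $\Omega$ a point $*$, at which the absolute value of $K$ is trivial and every $\varphi\in L^1(\nu)$ is zero. Given countable subfields $K_0\subset K$ and $K_0\subset F_0\subset F$, a \emph{place} is a pair $(\omega,w)$ with $\omega\in\Omega\sqcup\{*\}$ and $w$ an absolute value of $F_0$ extending $|\cdot|_\omega$ on $K_0$.

Let $\cD(F)$ be the $\bQ$-vector lattice generated by the functions $\log|f|_w$, $f\in F^\times$, and $\varphi(\omega)$, $\varphi\in L^1(\nu)$. An equality or inequality in $\cD(F)$ means one that holds, for $K_0$ and $F_0$ large enough, at all places over $*$ and over almost every $\omega$.

\begin{proposition}\label{prop:functional}
Let $\gamma:\cD(F)\to\bR$ be $\bQ$-linear and non-negative on non-negative elements. Suppose that $\gamma(\log|f|)=0$ for $f\in F^\times$ and $\gamma(\varphi)=\int\varphi\dd\nu$ for $\varphi\in L^1(\nu)$. Then $\gamma$ is given by integration on an extension of $S$ with field $F$.
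\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:realise} to the separated completion of $\cD(F)$ for the seminorm $\gamma(|D|)$.
\end{proof}

For $F=\overline K$, average $D$ over its conjugates and integrate over $\Omega$ (\cite{CM20}, \S\S3.3--3.4). This gives the algebraic covering $\overline S$, on which $\operatorname{Aut}(\overline K/K)$ acts.

\subsection{Closed curves}

\begin{definition}
A curve is \emph{closed} if its field is algebraically closed and no extension changes the polygon of any Hermitian bundle on it.
\end{definition}

\begin{proposition}\label{prop:closed}
Every curve has a closed extension.
\end{proposition}

\begin{proof}
For a bundle $E$ on $S$, the number $a(S')=\int_0^rP_{E_{S'}}$ is bounded, and does not decrease under extension. Choose a chain $S=S_1,S_2,\dots$ such that $a(S_{n+1})$ is within $1/n$ of the supremum of $a$ over the extensions of $S_n$. No extension of the union increases $a$, so none changes the polygon of $E$.

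Treat all bundles on $S$ in this way by transfinite induction, then pass to the algebraic closure. Repeat this operation $\aleph_1$ times. A bundle on the resulting curve involves countably many field elements and integrable functions. By Lemma \ref{lem:transfer} it comes from an earlier stage, so it has been treated.
\end{proof}

\section{Minkowski's theorem over closed curves}\label{sec:mink}

Throughout this section, $K$ is algebraically closed and $V$ is a Hermitian bundle of rank $r\ge1$ on $S$.

\subsection{Heights of subvarieties}

Let $\bP(V)$ be the space of lines in $V$, and let $A$ be $\cO(1)$ with its Fubini--Study metrics. A point over an extension has height $h([v])=-\adeg(v)$. For a subvariety $Y\subset\bP(V)$ of dimension $d$, put
\[
\hh(Y)=\frac{(A^{d+1}\cdot Y)}{(d+1)\deg Y}.
\]
We use two results of Chen and Moriwaki, applied over a countable algebraically closed field of definition $K_0$.

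\begin{itemize}
\item[(a)] (\cite{CM21}, Chapters 3--4.) Intersection numbers of integrable adelic line bundles are multilinear. They are unchanged by birational pull-back and by enlarging $K_0$. Let $D$ be an integrable adelic divisor on a normal birational model of $Y$, with Green functions $g_\omega$, and let $\sum m_ZZ$ be its push-forward to $Y$. Then
\begin{equation}\label{eq:induction}
(A^d\cdot D)=\sum_Zm_Z(A^d\cdot Z)+\int_\Omega\Bigl(\int g_\omega\,c_1(A_\omega)^d\Bigr)\dd\nu ,
\end{equation}
where $c_1(A_\omega)^d$ is a positive measure of mass $\deg Y$.
\item[(b)] (Hilbert--Samuel theorem, \cite{CM24}.) The space $H_n=H^0(Y,nA)$ with its supremum norms is an adelic vector bundle, and $\amu(H_n)/n\to\hh(Y)$.
\end{itemize}

At each Archimedean place we replace the norm of $H_n$ by a larger Hermitian norm, at most $2\dim H_n$ times as large. By John's theorem such a norm can be chosen among countably many, hence measurably. Then $H_n$ is a Hermitian bundle. Its slope changes by $O(\log n)$, so (b) still holds.

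\begin{lemma}\label{lem:eval}
Let $S'$ be an extension of $S$.
\begin{itemize}
\item[(1)] The height $\hh(Y)$ is the same over $S$ and over $S'$.
\item[(2)] For $y\in Y(K')$, the evaluation map from $(H_n)_{S'}$ to the line bundle $y^*(nA)$, of degree $nh(y)$, has norm at most $1$ almost everywhere.
\item[(3)] We have $\hh(\bP(V))=-\amu(V)+c_r\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
For a section $s$ defined over $K_0$, the number $\log\|s\|_{\sup}$ is a positively homogeneous function of the numbers $\log|a|$ and $\log\|v\|$, with $a$ and $v$ defined over $K_0$. It is a supremum over the absolute values of $K_0(Y)$ extending the given one, as these are dense in the analytification. Its strict superlevel sets are thus projections of Borel sets. By Lemma \ref{lem:transfer}, supremum norms commute with $\iota$. Now (1) follows from (b) and invariance under enlarging $K_0$. Assertion (2) holds for sections over $K_0$ by the definition of the supremum norm, and persists under scalar extension.

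For (3), compute (b) with the monomials in a nearly diagonal basis at each place. Without Archimedean corrections we get the slope $-n\amu(V)$. At an Archimedean place, the monomials $x^\alpha$ in orthonormal coordinates are orthogonal for the $L^2$-norm on the unit sphere. That norm is within a factor $n^{O(1)}$ of the supremum norm, and $\|x^\alpha\|_{\sup}=\prod_i(\alpha_i/n)^{\alpha_i/2}$. The mean of $-\frac12\sum_ip_i\log p_i$ over the standard simplex is $c_r$.
\end{proof}

\subsection{Polarised extensions}

The next construction is a variant of the polarisations of Gubler \cite{Gub97} and Moriwaki \cite{Mor00}. It needs a lower bound for the heights of the divisors of $Y$, and none for the height of $Y$ itself.

\begin{proposition}\label{prop:polar}
Let $Y\subset\bP(V)$ be a subvariety of dimension $d\ge1$ and let $\lambda\in\bR$. Suppose that $\hh(Z)\ge\lambda$ for every subvariety $Z\subset Y$ of dimension $d-1$. Then there is an extension of $S$ with field $K(Y)$ over which the generic point $y$ of $Y$ satisfies
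\[
h(y)=(d+1)\hh(Y)-d\lambda .
\]
\end{proposition}

\begin{proof}
A multiple of any $D\in\cD(K(Y))$ is a difference of two functions of the form $\max_j(\log|f_j|+\varphi_j)$. Such a function is the Green function of a semi-positive adelic divisor, on a normal model which resolves the linear system $(f_j)$. With the notation of (a), put
\[
\gamma(D)=\frac1{\deg Y}\Bigl((A^d\cdot D)-d\lambda\sum_Zm_Z\deg Z\Bigr).
\]
This is linear, vanishes on each $\log|f|$, and is the integral on $L^1(\nu)$.

Suppose that $D\ge0$. The divisorial places over $*$ show that $m_Z\ge0$. The other places show, by density, that $g_\omega\ge0$ for almost every $\omega$. Since $(A^d\cdot Z)=d\,\hh(Z)\deg Z$, formula \eqref{eq:induction} gives $\gamma(D)\ge0$. In particular $\gamma$ is well defined on $\cD(K(Y))$, and Proposition \ref{prop:functional} provides an extension.

Write $y=[v]$. Enumerate the non-zero linear forms $\ell_j$ on $V$ defined over $K_0$, and put
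\[
D_k=\max_{j\le k}\bigl(\log|\ell_j(v)|-\log\|\ell_j\|_*\bigr).
\]
For large $k$, both $D_k$ and $\log\|v\|$ are Green functions of the same divisor of $A$. Their difference lies between $0$ and an integrable function $\psi_k(\omega)$, and $\psi_k$ decreases to $0$. This is seen with nearly diagonal bases at non-Archimedean places and by compactness at the others. By \eqref{eq:induction} and monotone convergence,
\[
h(y)=\lim_k\gamma(D_k)=\frac{(A^{d+1}\cdot Y)}{\deg Y}-d\lambda .\qedhere
\]
\end{proof}

\subsection{Small vectors}

\begin{proposition}\label{prop:points}
Suppose that $S$ is closed. Let $X\subset\bP(V)$ be a subvariety and $\lambda=\inf_{x\in X(K)}h(x)$. Then $\hh(Y)\ge\lambda$ for every subvariety $Y\subset X$, and $h(y)\ge\lambda$ for every point $y$ of $X$ over any extension.
\end{proposition}

\begin{proof}
Let $y$ be a point over an extension $S'$, and let $Y$ be its Zariski closure over $K$. The first non-zero member $H'$ of the flag of $H_n$ has slope at least $\amu(H_n)$. It stays semistable over $S'$ because $S$ is closed. No non-zero section defined over $K$ vanishes at $y$, so evaluation is non-zero on $H'_{S'}$. Lemma \ref{lem:eval}\,(2) gives $nh(y)\ge\amu(H_n)$. Hence
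\begin{equation}\label{eq:generic}
h(y)\ge\hh(Y).
\end{equation}
It remains to prove $\hh(Y)\ge\lambda$, which we do by induction on $d=\dim Y$. For $d=0$ this is the definition of $\lambda$. For $d\ge1$, the induction hypothesis allows us to apply Proposition \ref{prop:polar}. Then \eqref{eq:generic} reads $(d+1)\hh(Y)-d\lambda\ge\hh(Y)$, as required.
\end{proof}

\begin{theorem}\label{th:mink}
If $S$ is closed, then $\sum_{i=1}^r\lambda_i(V)\ge\adeg(V)-rc_r\tau$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:points} for $X=Y=\bP(V)$ and Lemma \ref{lem:eval}\,(3) give
\begin{equation}\label{eq:first}
\lambda_1(V)\ge\amu(V)-c_r\tau .
\end{equation}
We deduce the theorem by the usual change of norms (cf. \cite{Zha95,RT96}). We may assume $L^1(\nu)\ne0$ and choose $\theta\ge0$ with integral $1$. Write $\lambda_i=\lambda_i(V)$. The vectors of degree greater than $t$ span a space of dimension $\#\{i:\lambda_i>t\}$. Refine these spaces to a complete flag $(V_i)$. Then every vector outside $V_{i-1}$ has degree at most $\lambda_i$.

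Let $\varepsilon>0$. Enumerate the bases adapted to this flag over a countable field of definition, and at each $\omega$ take the most nearly diagonal one among the first $k$. For large $k$ this is a measurable choice of a $\delta(\omega)$-diagonal basis $(e_i)$ with $\int\delta\dd\nu\le\varepsilon$. Define a new bundle $V'$ by making $(e_i)$ orthogonal with lengths $e^{\lambda_i\theta}\|e_i\|$. Then
\[
\adeg(V')\ge\adeg(V)-\sum_i\lambda_i-r\varepsilon .
\]
A vector $x\in V_i\smallsetminus V_{i-1}$ satisfies $\|x\|'\ge e^{\lambda_i\theta-\delta}\|x\|$, so $\lambda_1(V')\le\varepsilon$. Apply \eqref{eq:first} to $V'$ and let $\varepsilon\to0$.
\end{proof}

\section{Generic small bases}\label{sec:bases}

Throughout this section, $K$ is algebraically closed. The curve $S$ need not be closed, and all minimal slopes are computed over $S$.

\subsection{Norms of polynomials}

Let $V_1,\dots,V_m$ be Hermitian bundles of ranks $r_i\ge1$. Let $P\ne0$ be a polynomial on $\bigoplus V_i$, homogeneous of degree $n_i$ on $V_i$. Denote by $\|P\|_\omega$ the least constant such that
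\[
|P(x_1,\dots,x_m)|\le\|P\|_\omega\prod_i\|x_i\|^{n_i}
\]
over all valued extensions. This is a supremum norm on $\prod\bP(V_i)$. Its logarithm is integrable and commutes with $\iota$, as in the proof of Lemma \ref{lem:eval}.

The next proof uses the instability flag of Kempf and Ramanan--Ramanathan \cite{Kem78,RR84}, which Chen \cite{Che09} applied to Hermitian bundles. Theorem \ref{th:mink} takes the place of the estimates for invariant polynomials used there.

\begin{proposition}\label{prop:poly}
We have
\[
\int\log\|P\|\dd\nu\ge\sum_in_i\Bigl(\amu_{\min}(V_i)-\frac32\tau\log r_i\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of coordinates.} We may assume that $P$ is not constant. Choose linear coordinates $(z_a)_{a\in I_i}$ on each $V_i$, defined over $K$. Let $\beta=(\beta_a)$ be the point of the Newton polytope of $P$ closest to the origin. It is rational and non-negative, and $\sum_{a\in I_i}\beta_a=n_i$. Only finitely many polytopes can occur, so we may choose the coordinates to maximise $|\beta|$. Every exponent $\alpha$ of $P$ satisfies $\langle\alpha,\beta\rangle\ge|\beta|^2$. Let $P_0$ be the sum of the terms for which equality holds.

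Let $g$ be an invertible linear substitution, over any field containing $K$, which mixes only coordinates with the same $i$ and the same $\beta_a$. We claim that $\beta$ lies in the Newton polytope of $P_0\circ g$. If this fails for some $g$, it fails for one defined over $K$, by the Nullstellensatz. The polytope of $P\circ g$ then lies in the half-space $\langle\alpha,\beta\rangle\ge|\beta|^2$ and does not contain $\beta$. Its distance from the origin exceeds $|\beta|$, contrary to our choice.

\emph{Step 2: graded pieces.} Let $V_i^{<b}$ and $V_i^{\le b}$ be the spans of the basis vectors with $\beta_a<b$ and $\beta_a\le b$. Give $G_{i,b}=V_i^{\le b}/V_i^{<b}$ its subquotient norms. These spaces are defined over $K$, so
\begin{equation}\label{eq:abel}
\sum_bb\,\adeg(G_{i,b})=\int_0^\infty\adeg(V_i/V_i^{<b})\dd b\ge n_i\,\amu_{\min}(V_i).
\end{equation}
Now pass to a closed extension $S'$ of $S$. This changes neither $\int\log\|P\|$ nor the degrees in \eqref{eq:abel}.

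View $P_0$ as a polynomial on the orthogonal sums $\bigoplus_bG_{i,b}$. We claim that $\|P_0\|\le\|P\|$ almost everywhere. Choose $N\ge1$ with $N\beta$ integral. For any splittings $\sigma_{i,b}:G_{i,b}\to V_i^{\le b}$ we have
\[
P\Bigl(\bigl(\textstyle\sum_bt^{Nb}\sigma_{i,b}(y_{i,b})\bigr)_i\Bigr)=t^{N|\beta|^2}P_0(y)+\text{terms of higher degree in }t .
\]
At a given place, take splittings coming from $\delta$-diagonal bases adapted to the filtrations. Cauchy's inequality on $|t|=1$ gives the claim as $\delta\to0$.

\emph{Step 3: the product formula.} Let $\varepsilon>0$. By Theorem \ref{th:mink}, each non-zero $G_{i,b}$ has a basis over $K'$ whose degrees have sum at least
\[
\adeg(G_{i,b})-\dim(G_{i,b})\bigl(\tfrac12\tau\log r_i+\varepsilon\bigr).
\]
Index these vectors $s_a$ by the $a\in I_i$ with $\beta_a=b$, and write $P_0(\sum_az_as_a)=\sum_\alpha p_\alpha z^\alpha$. On the polydisc $|z_a|\le\|s_a\|^{-1}$, the $i$th component of $\sum_az_as_a$ has norm at most $r_i$ at Archimedean places and at most $1$ elsewhere. Cauchy's inequality and Step 2 give
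\[
\log|p_\alpha|\le\log\|P\|+\sum_a\alpha_a\log\|s_a\|+\mathbf 1_{\Omega'_\infty}\sum_in_i\log r_i .
\]
If $p_\alpha\ne0$, integration and the product formula yield
\[
\int\log\|P\|\dd\nu\ge\sum_a\alpha_a\adeg(s_a)-\tau\sum_in_i\log r_i .
\]
By Step 1, $\beta$ is a convex combination of these exponents, so the inequality holds with $\beta$ in place of $\alpha$. By the choice of the bases and \eqref{eq:abel},
\[
\sum_a\beta_a\adeg(s_a)\ge\sum_in_i\bigl(\amu_{\min}(V_i)-\tfrac12\tau\log r_i-\varepsilon\bigr).
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Adjoining small vectors}

We now use the duality between effective divisors and positive functionals which underlies \cite{BH22,Sza23}.

\begin{proposition}\label{prop:HB}
Let $(V_i)_{i\in I}$ be any family of Hermitian bundles of ranks $r_i\ge1$, with $\amu_{\min}(V_i)\ge\frac32\tau\log r_i$. Let $F$ be the purely transcendental extension of $K$ generated by the coordinates of independent generic vectors $x_i\in V_i\otimes F$. Then there is an extension of $S$ with field $F$ over which $\|x_i\|\le1$ almost everywhere, for each $i$.
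\end{proposition}

\begin{proof}
Let $\mathcal C\subset\cD(F)$ be the rational convex cone generated by the functions
\[
\bigl(\log|\ell(x_i)|-\log\|\ell\|_*\bigr)^+,\qquad i\in I,\quad\ell\in V_i^\vee\smallsetminus\{0\}.
\]
For $D\in\cD(F)$ put
\[
p(D)=\inf\Bigl\{\int\psi\dd\nu\ :\ D\le\psi+q\log|f|+B\Bigr\},
\]
where $\psi\in L^1(\nu)$, $q\in\bQ$, $f\in F^\times$ and $B\in\mathcal C$.

This set is non-empty. Indeed, after clearing denominators, a positive multiple of $D$ is at most $\max_j(\log|P_j|+\varphi_j)-\log|Q|$ for polynomials $P_j,Q$. Each $\log|P_j|$ is at most some $\psi+B$. Clearly $p$ is subadditive and positively homogeneous.

We claim that $p(0)\ge0$. Suppose that $0\le\psi+q\log|f|+B$. Then $\log|P|\le N(\psi+B)$ for some integer $N\ge1$ and some $P\in F^\times$. At a place over $*$ given by a prime divisor of the affine space of the $x_i$, we have $B=0$. So $P$ has no poles and is a polynomial.

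At a place over $\omega$ where all $\|x_i\|\le1$, again $B=0$, and so $|P|\le e^{N\psi(\omega)}$. Let $P'$ be a non-zero multihomogeneous component of $P$. Then $\|P'\|_\omega\le e^{N\psi(\omega)}$. In the non-Archimedean case this follows by taking Gauss norms in nearly diagonal bases. In the Archimedean case it follows from Cauchy's inequality, because points generic over a countable field are dense. Proposition \ref{prop:poly} gives $N\int\psi\dd\nu\ge\int\log\|P'\|\dd\nu\ge0$, which proves the claim.

Thus $p$ is finite and sublinear. By the Hahn--Banach theorem there is a $\bQ$-linear $\gamma\le p$. The definition of $p$ gives
\[
\gamma(D)\le0\ \text{ if }D\le0,\qquad\gamma(\pm\log|f|)\le0,\qquad\gamma(\pm\varphi)\le\pm\int\varphi\dd\nu .
\]
So Proposition \ref{prop:functional} applies. We also have $\gamma(B)\le0$ for $B\in\mathcal C$, so each $B$ vanishes almost everywhere on the extension. Hence $|\ell(x_i)|\le\|\ell\|_*$ almost everywhere. Letting $\ell$ run over the forms defined over a countable algebraically closed field of definition, we get $\|x_i\|\le1$.
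\end{proof}

\begin{theorem}\label{th:bases}
There is an extension $S_1$ of $S$ over which every Hermitian bundle $V$ of rank $r\ge1$ on $S$ has a basis of vectors of degree at least $\amu_{\min}(V)-\frac32\tau\log r$.
\end{theorem}

\begin{proof}
We may assume $L^1(\nu)\ne0$ and choose $\theta$ with integral $1$. For each $V$ up to isomorphism, put $c=\amu_{\min}(V)-\frac32\tau\log r$, multiply its norms by $e^{c\theta}$, and take $r$ copies of the result. Apply Proposition \ref{prop:HB} to this family. The $r$ generic vectors of $V$ form a basis, and have degree at least $c$ for the original norms.
\end{proof}

\section{Descent of Harder--Narasimhan flags}\label{sec:descent}

\subsection{Small vectors prevent destabilisation}

Small bases control polygons only up to an Archimedean error. The next result removes that error.

\begin{theorem}\label{th:descent}
Let $S$ be a curve with algebraically closed field $K$, and let $S'$ be an extension. Suppose that there is a constant $C$ with the following property.
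\begin{itemize}
\item[(M)] Every Hermitian bundle $H\ne0$ on $S$ has a non-zero $K$-subspace $H'$ such that $H'\otimes K'$ is spanned by vectors of degree at least $\amu(H)-C\log(2\dim H)$.
\end{itemize}
Then $S'$ and all its extensions preserve the Harder--Narasimhan flag of every Hermitian bundle on $S$.
\end{theorem}

\begin{proof}
Property (M) persists when $S'$ is enlarged, and polygons can only increase. By Proposition \ref{prop:closed}, it is enough to prove that $S'$ preserves the flags when $S'$ is closed.

Let $E$ be a bundle on $S$, and let $W$ be a member of the flag of $E_{S'}$, of dimension $k$. Embed the Grassmannian $X$ of $k$-planes in $\bP(\Lambda^kE)$, so that the height of a plane is minus its degree. Put $y=[W]$ and $\lambda=h(y)$. Since $S'$ is closed, $W$ gives a vertex of the polygon over every extension of $S'$. Therefore:
\begin{itemize}
\item[($\dagger$)] over every extension of $S'$, the only point of $X$ of height at most $\lambda$ is $y$.
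\end{itemize}

Let $Y\subset X$ be the Zariski closure of $y$ over $K$, and let $d=\dim Y$. Apply (M) to $H_n=H^0(Y,nA)$. A non-zero element of $H'$ does not vanish at $y$, so one of the small vectors spanning $H'\otimes K'$ does not vanish there either. Lemma \ref{lem:eval}\,(2) gives
\[
n\lambda\ge\amu(H_n)-C\log(2\dim H_n).
\]
Since $\dim H_n=O(n^d)$, we obtain $\hh(Y)\le\lambda$.

Suppose that $d\ge1$. By Proposition \ref{prop:points} over $S'$, every subvariety $Z$ of $X_{K'}$ satisfies $\hh(Z)\ge\lambda$. So Proposition \ref{prop:polar} applies to the variety $Y_{K'}$ over $S'$. By Lemma \ref{lem:eval}\,(1), it gives an extension of $S'$ over which the generic point of $Y_{K'}$ has height
\[
(d+1)\hh(Y)-d\lambda\le\lambda .
\]
This point is not $K'$-rational, so it differs from $y$. This contradicts ($\dagger$). Hence $d=0$ and $W$ is defined over $K$.
\end{proof}

\subsection{Proofs of the main results}\label{sub:proofs}

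\begin{proof}[Proof of Theorem \ref{th:main}]
The flag of $E_{\overline S}$ is unique, hence Galois invariant. As $K$ is perfect, it is defined over $K$. So $\overline S$ preserves all flags, and we may assume that $K$ is algebraically closed.

Let $S_1$ be given by Theorem \ref{th:bases}, and let $S^\natural$ be a closed extension of $S_1$. Property (M) holds for $S^\natural$: take for $H'$ the first non-zero member of the flag of $H$, which has $\amu_{\min}(H')\ge\amu(H)$. Theorem \ref{th:descent} gives (1).

Each $E_j\otimes K^\natural$ has a basis of vectors of degree at least $\amu_{\min}(E_j)-\frac32\tau\log r$, and $\amu_{\min}(E_j)=\amu(E_j/E_{j-1})$. Extracting from these a basis adapted to the flag gives the lower bound in (2). By (1), the quotient $E_j/E_{j-1}$ is still semistable. A vector of $E_j\otimes K^\natural$ outside $E_{j-1}\otimes K^\natural$ has degree at most that of its image in this quotient, which gives the upper bound.

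Assertion (3) follows from Theorem \ref{th:mink} and Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
If $\tau=0$, the basis of Theorem \ref{th:main}\,(2) satisfies $\sum_i\adeg(s_i)=\adeg(E)$. Thus Hadamard's inequality $\|s_1\wedge\dots\wedge s_r\|\le\prod_i\|s_i\|$ is an equality almost everywhere, which means that the basis is orthogonal.

Let $E$ be semistable of degree zero. Proposition \ref{prop:HB}, applied to $r$ copies of $E_{\overline S}$, gives a basis with $\|x_i\|\le1$. Since $\int\log\|x_1\wedge\dots\wedge x_r\|=0$, it is orthonormal almost everywhere. Conversely, a bundle with an orthonormal basis has degree zero and is semistable by the product formula. Semistability over an extension implies semistability over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Condition (1) says that $S$ is closed, so it implies (3) by Theorem \ref{th:mink}. Condition (3) implies (2) with $C=\tau+1$. Condition (2) gives (M) for $S'=S$, with $H'$ a line, so it implies (1) by Theorem \ref{th:descent}.

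Clearly (1) implies (4). Assume (4) and $\tau=0$. We first show that $\lambda_1(V)\ge\amu(V)$ for $V$ of rank two. This is clear if $V$ is unstable. Otherwise, apply Proposition \ref{prop:polar} to $\bP(V)$ with $\lambda=-\lambda_1(V)$. By Lemma \ref{lem:eval}\,(3), we get a vector of degree $2\amu(V)-\lambda_1(V)$ over an extension. By (4) this is at most $\amu(V)$, as required.

Now let $E$ have rank $r$ and let $\varepsilon>0$. Build a complete flag $(F_i)$ such that the degree $d_i$ of $F_i/F_{i-1}$ is at least $\lambda_1(E/F_{i-1})-\varepsilon$. The rank two case for $F_{i+1}/F_{i-1}$ gives $d_i+\varepsilon\ge(d_i+d_{i+1})/2$. Thus $d_{i+1}\le d_i+2\varepsilon$, and $d_1\ge\amu(E)-r\varepsilon$. This proves (2).
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The extension}
In the example of the introduction, $K$ is algebraically closed, $\tau=0$ and $\lambda_1<\mu_1$. So $K^\natural$ cannot in general be algebraic over $K$.

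\subsection{The constants}
Let $S$ be the usual curve of $\overline\bQ$, with $\tau=1$. Zhang's theorem \cite{Zha95} gives $\lambda_1(E)\ge\amu(E)-c_r$ for bundles coming from rings of integers of number fields. Every Hermitian bundle on $S$ is an $L^1$-limit of such bundles, so $S$ is closed by Theorem \ref{th:criterion}. By Proposition \ref{prop:points}, no extension of $S$ increases $\lambda_1$.

Gaudron and R\'emond \cite{GR17} show that the supremum of $\amu(E)-\lambda_1(E)$ over bundles of rank $r$ on $\overline\bQ$ equals $c_r$. Hence $c_r$ cannot be lowered in Theorem \ref{th:main}\,(3) or Theorem \ref{th:criterion}\,(3). Nor can the term $\frac32\log r$ in Theorem \ref{th:main}\,(2) be replaced by anything smaller than $c_r=\frac12\log r+O(1)$.

\subsection{Imperfect fields}
In characteristic $p$ there are semistable bundles on smooth projective curves whose Frobenius pull-back is unstable \cite{Gie73}. Let $K$ be the function field of such a curve. Every extension has a further extension whose field contains $K^{1/p}$, and the bundle is unstable there. So Theorem \ref{th:main}\,(1) fails for $K$. It applies to the perfect closure of $K$.

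\subsection{Non-Hermitian norms}
Let $K=\bQ(\sqrt{-5})$, with $\tau=1$, and let $M=K(\sqrt{-1})$ be its unramified quadratic extension. View $M$ as a $K$-vector space, normed by its ring of integers at the finite places. At the complex place use the norm $\max(|a+b|,|a-b|)$, where $a,b$ are the two embeddings of $M$ above it. Let $E$ be the dual bundle.

The form $a\wedge b$ has determinant norm $1$ at the finite places and $1/2$ at the complex place, so $\amu(E)=\frac12\log2$. Since $\max(|a+b|,|a-b|)\ge\sqrt{2|ab|}$, the product formula shows that every quotient line of $E$ has degree at least $\frac12\log2$. Hence $\amu_{\min}(E)=\frac12\log2$.

Over any extension containing $M$, the vector with $(a,b)=(1,0)$ has norm $1$ everywhere, so $E$ acquires a quotient line of degree $0$. The minimal slope, on which the filtration of \cite{Sed25} is built, therefore drops. So the Hermitian hypothesis cannot be removed from Theorem \ref{th:main}\,(1).

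\end{document}
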